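\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\b}[1]{\boldsymbol{#1}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\Rc}{\mathcal R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}

\begin{document}
\title[A short existence proof for diblock copolymers in an electric field]{A short existence proof for a diffuse interface model of diblock copolymers in an electric field}
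\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abels, Di Primio and Garcke proved that a ternary Cahn--Hilliard--Oono system with singular potential, coupled to the equation of electrostatics, has global weak solutions. We give a short proof of their theorem. The potential is not regularized, there is a single passage to the limit, and the derivative of the potential appears only after that limit has been taken. The time-discrete solutions are only required to satisfy a convexity inequality. In the limit, this inequality is turned into the equation for the chemical potential by projecting variations onto the Gibbs simplex. The argument needs fewer assumptions on the potential, and it yields weak solutions even if the applied field is merely square integrable.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In a diffuse interface description of a mixture, the concentrations evolve so as to decrease a free energy, and a singular entropy keeps them positive. We are concerned with a model of this kind, due to Shen and Wang \cite{SW}, for a diblock copolymer dissolved in a homopolymer and exposed to an electric field. Its analysis was carried out by Abels, Di Primio and Garcke \cite{ADG}. Their basic result is the existence of global weak solutions \cite[Theorem 2.6]{ADG}, and our purpose is to prove it in a simpler way. Their subsequent results on the energy identity, uniqueness, regularization and long-time behavior are not revisited here.

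Let $\Omega\subset\R^d$ be a bounded domain. The vector $\b c=(c_1,c_2,c_3)$, with $c_1+c_2+c_3=1$, collects the concentrations of the two blocks and of the solvent, and $\Phi$ is the induced electric potential. The free energy has four parts.
\begin{enumerate}[(i)]\itemsep0.3em
\item \textbf{Interfaces and entropy.} For a convex function $\Psi$, typically $\Psi(\sigma)=\sigma\log\sigma+e^{-1}$,
\[
\E_1(\b c):=\int_\Omega\sum_{i=1}^3\Big[\frac{\gamma_i}2|\nabla c_i|^2+\theta_i\Psi(c_i)\Big]\dx .
\]
\item \textbf{Local interactions.} These contribute $\E_2(\b c):=\int_\Omega I(\b c)\dx$.
\item \textbf{Long-range interactions.} Let a bar denote the mean over $\Omega$, let $\N$ be the inverse of the Neumann operator $-\Delta$ on functions of mean zero, and let $\alpha$ be a symmetric $3\times3$ matrix whose third row vanishes. Then $\E_3(\b c):=\frac12\int_\Omega\alpha\N(\b c-\overline{\b c})\cdot(\b c-\overline{\b c})\dx$.
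\item \textbf{Electrostatics.} Given the applied field $\b E_0$ and the permittivity $\epsilon(\b c)=\epsilon(c_1,c_2)$, we set $\E_4(\b c,\Phi):=\frac12\int_\Omega\epsilon(\b c)|\b E_0-\nabla\Phi|^2\dx$.
\end{enumerate}
Put $\Gamma:=\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$ and
\[
\b\psi(\b c):=\big(\theta_i\Psi'(c_i)\big)_{i=1}^3,\qquad
\b f(\b c,\Phi):=DI(\b c)+\alpha\N(\b c-\overline{\b c})+\tfrac12|\b E_0-\nabla\Phi|^2D\epsilon(\b c),
\]
where $D$ is the gradient with respect to $\b c\in\R^3$. Let $\b P$ be the orthogonal projector of $\R^3$ onto the vectors whose components add up to zero. With a mobility matrix $M$, the system \cite[(2.5)--(2.6)]{ADG} reads
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\b c=\div(M(\b c)\nabla\b w)&\text{in }\Omega\times(0,T),\\
\b w=\b P\big[-\Gamma\Delta\b c+\b\psi(\b c)+\b f(\b c,\Phi)\big]&\text{in }\Omega\times(0,T),\\
\div\big(\epsilon(\b c)(\b E_0-\nabla\Phi)\big)=0&\text{in }\Omega\times(0,T),\\
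(M(\b c)\nabla\b w)\b n=\b0,\quad\partial_{\b n}\b c=\b0,\quad\Phi=0&\text{on }\partial\Omega\times(0,T),\\
\b c(0)=\b c_0&\text{in }\Omega .
\end{cases}
\end{equation}

The difficulty is that $\b\psi$ is singular, while the energy controls $\b f$ only in $L^1$. The proof in \cite{ADG} follows Garcke's treatment of the Cahn--Larch\'e system \cite{Garcke}, which builds on Elliott and Luckhaus \cite{EL}; see also \cite{HK}. Near zero, $\Psi$ is replaced by a Taylor polynomial, a quartic term is added for coercivity, and time is discretized. One derives the Euler--Lagrange equations of the discrete problems and bounds the regularized $\Psi'$ in some $L^s$, $s>1$, uniformly in both parameters. Two successive limits then give a solution. A second established method \cite{KNP,AW,ADeG} uses the subdifferential of the convex part of the energy in a Hilbert space. Its $L^2$ description of the subdifferential does not cover $\b f$, which need not be square integrable.

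We minimize the original energy at each time step, and we record only that $\b w-\b f$ is a subgradient of $\E_1$. This inequality involves the bounded continuous function $\Psi$, but not $\Psi'$. It therefore passes to the limit on the strength of the energy estimate alone. What remains is a stationary statement, Proposition \ref{prop:sub}: every $L^1$ subgradient of $\E_1$ satisfies the expected equation. To prove it, we project arbitrary variations back onto the simplex. The projection does not increase the gradient energy, and at almost every point it is inactive for small variations. Thus we need no approximate potential, no discrete equation for the chemical potential, and no uniform estimate or convergence result for $\Psi'$. Higher integrability of the field is used only for the additional regularity of the solution.

Several ingredients are borrowed. The time discretization and the use of higher integrability are those of \cite{Garcke,ADG}. The $L^1$ bound obtained by comparison with an interior constant is a familiar device, see \cite{KNP}. Variational inequalities have served as a notion of solution for singular potentials in \cite{MZ,GLNS}, and minimizers of entropic energies are studied through competitors in \cite{EMP}. Testing with a monotone function of the singular term goes back at least to \cite{BS}. We use the multi-component form of this test from \cite{EL,Garcke}, with weights that account for unequal $\gamma_i$. The contraction property of the projection is classical. Our contribution is its use in Proposition \ref{prop:sub}, and the resulting order of the argument.

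\smallskip\noindent\textbf{Plan of the paper.} Section \ref{sec:prelim} fixes the setting and states the theorem. The proof is given in Section \ref{sec:proof}.

\section{Preliminaries and main result}\label{sec:prelim}
\subsection{Notation and functional setting}
We write $H:=L^2(\Omega;\R^3)$, $V:=H^1(\Omega;\R^3)$ and $V_0:=H^1_0(\Omega)$. All $L^2$ products over $\Omega$ are denoted by $(\cdot,\cdot)$, and all $L^s$ norms over $\Omega$ by $\|\cdot\|_s$. Constants $C$ depend only on the data and on the integrability exponents involved.

Let $\b\xi:=(1,1,1)$. The Gibbs simplex and its tangent space are
\[
\b G:=\{\b y\in[0,1]^3:\b y\cdot\b\xi=1\},\qquad T\Sigma:=\{\b y\in\R^3:\b y\cdot\b\xi=0\}.
\]
For $\b k\in\b G$ we set
\[
K:=\{\b v\in V:\b v\in\b G\text{ a.e.}\},\qquad K_{\b k}:=\{\b v\in K:\overline{\b v}=\b k\},\qquad \D(\b v):=\tfrac12(\Gamma\nabla\b v,\nabla\b v).
\]
For $\b c\in K$ and $\b g\in L^1(\Omega;\R^3)$, the notation $\b g\in\partial\E_1(\b c)$ means that
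\begin{equation}\label{eq:sub}
\E_1(\b c)+\int_\Omega\b g\cdot(\b v-\b c)\dx\le\E_1(\b v)\qquad\forall\,\b v\in K.
\end{equation}
We often use the following consequence of dominated convergence along subsequences, on $\Omega$ or on $\Omega\times(0,T)$. If $\phi$ is continuous on $\b G$, the functions $\b v_n$ take values in $\b G$, and $1\le s<\infty$, then
\begin{equation}\label{eq:dom}
\b v_n\to\b v\text{ in }L^2,\quad u_n\to u\text{ in }L^s\qquad\Longrightarrow\qquad\phi(\b v_n)u_n\to\phi(\b v)u\text{ in }L^s.
\end{equation}

\subsection{Basic assumptions}
\begin{enumerate}[label=\textbf{(A\arabic*)}]\itemsep0.2em
\item\label{A1} $\Psi\in C^0([0,1])\cap C^2((0,1])$ is convex and non-negative, and $\Psi'(\sigma)\to-\infty$ as $\sigma\to0^+$.
\item $I\in C^1([0,1]^3)$.
\item $M$ is a continuous map from $\b G$ to the symmetric $3\times3$ matrices, with $M\b\xi=\b0$. There is $\lambda_0>0$ such that $M\b y\cdot\b y\ge\lambda_0|\b y|^2$ for all $\b y\in T\Sigma$.
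\item $\epsilon\in C^1(\R^2)$ and $0<\epsilon_*\le\epsilon\le\epsilon^*$.
\item\label{A5} $\Omega\subset\R^d$, $d\ge2$, is a bounded domain of class $C^{1,1}$, and $\gamma_i,\theta_i>0$. Moreover, $\b E_0\in L^r(\Omega;\R^d)$ for some $r\ge2$, $\b c_0\in K$, and $\b m:=\overline{\b c_0}$ has positive components.
\end{enumerate}
We quote two classical results on linear elliptic equations in such a domain.
\begin{enumerate}[label=\textbf{(E\arabic*)}]\itemsep0.2em
\item\label{E1} (\cite[Theorem 1]{Meyers}, \cite[Theorem 1]{Groger}.) There is $p_0=p_0(\Omega,\epsilon_*,\epsilon^*)>2$ with the following property. Let $2\le p\le p_0$, let $a$ be measurable with $\epsilon_*\le a\le\epsilon^*$, and let $\b h\in L^p(\Omega;\R^d)$. Then the solution $u\in V_0$ of $\div(a\nabla u)=\div\b h$ satisfies $\|u\|_{W^{1,p}}\le C\|\b h\|_p$, with $C$ independent of $a$ and $\b h$.
\item\label{E2} (\cite[Theorem 2.4.2.7]{Grisvard}.) For $1<s<\infty$ and $\phi\in L^s(\Omega)$, the problem $-\Delta u+u=\phi$, $\partial_{\b n}u=0$ has a unique solution $u\in W^{2,s}(\Omega)$, and $\|u\|_{W^{2,s}}\le C\|\phi\|_s$.
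\end{enumerate}

\subsection{Main result}
\begin{defin}\label{def:weak}
A weak solution of \eqref{eq:system} on $(0,T)$ is a triplet
\[
\b c\in L^2(0,T;V)\cap H^1(0,T;V^*),\qquad\b w\in L^2(0,T;V),\qquad\Phi\in L^2(0,T;V_0)
\]
such that $\b c(0)=\b c_0$, $\b c\in\b G$ and $c_i>0$ a.e., $\b\psi(\b c)$ is integrable on $\Omega\times(0,T)$, and, at almost every time,
\begin{align}
\langle\partial_t\b c,\b\zeta\rangle_{V^*,V}+(M(\b c)\nabla\b w,\nabla\b\zeta)&=0&&\forall\,\b\zeta\in V,\label{eq:w1}\\
(\b P\Gamma\nabla\b c,\nabla\b z)+\int_\Omega\b P[\b\psi(\b c)+\b f(\b c,\Phi)]\cdot\b z\dx&=(\b w,\b z)&&\forall\,\b z\in V\cap L^\infty,\label{eq:w2}\\
(\epsilon(\b c)(\b E_0-\nabla\Phi),\nabla\Lambda)&=0&&\forall\,\Lambda\in V_0.\label{eq:w3}
\end{align}
\end{defin}

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A5}, and put $p:=\min\{p_0,r\}$ and $q:=\min\{p,4\}$. There is a triplet $(\b c,\b w,\Phi)$, defined on $[0,\infty)$, which for every $T>0$ is a weak solution of \eqref{eq:system} on $(0,T)$ and satisfies
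\begin{enumerate}[(i)]
\item $\b c\in C^{0,\frac14}([0,\infty);H)\cap L^\infty(0,\infty;V)\cap H^1(0,T;V^*)$;
\item $\b w\in L^2(0,T;V)$ and $\b\psi(\b c)\in L^2(0,T;L^{\frac q2}(\Omega;\R^3))$;
\item $\Phi\in L^\infty(0,\infty;W^{1,p}(\Omega))$;
\item if $r>2$, so that $p>2$, then $\b c\in L^2(0,T;W^{2,\frac q2}(\Omega;\R^3))$.
\end{enumerate}
\end{thm}

Since $q/2\le2$, assertion (iv) includes the regularity $L^{q/2}(0,T;W^{2,q/2})$ obtained in \cite{ADG}. Theorem \ref{thm:main} thus gives \cite[Theorem 2.6 and Corollary 2.8]{ADG}, without the conditions imposed there on the third and fourth derivatives of $\Psi$.

\begin{remark}
We have made explicit three points that the statement in \cite{ADG} leaves tacit. None of them can be avoided.
\begin{enumerate}[(a)]
\item \emph{The bound $p\le r$.} If $\b E_0=\nabla\phi$ with $\phi\in W^{1,r}_0(\Omega)$, then $\Phi=\phi$. Hence an exponent $p>2$ requires $r>2$. The proof of \cite[Lemma 3.9]{ADG} uses $\b E_0\in L^p$.
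\item \emph{The condition $m_i>0$.} If $m_i=0$, conservation of mass forces $c_i\equiv0$, and $\Psi'(c_i)$ is undefined. The condition is used in the proof of \cite[Lemma 3.8]{ADG}.
\item \emph{The projector in front of $\Gamma$ in \eqref{eq:w2}.} It is present in the system \cite[(2.5)]{ADG} but omitted in \cite[Definition 2.4]{ADG}. This makes no difference for equal $\gamma_i$, or for $T\Sigma$-valued $\b z$. Without it, since $\b w$ is $T\Sigma$-valued, test functions parallel to $\b\xi$ would force $\sum_i\gamma_ic_i$ to be constant in space, which fails for general initial data.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Elimination of the electric potential}
For $\b v\in K$, let $\Phi_{\b v}$ be the unique minimizer of $\E_4(\b v,\cdot)$ on $V_0$. Equivalently, $(\b v,\Phi_{\b v})$ solves \eqref{eq:w3}. Define
\[
\Rc(\b v):=\E_2(\b v)+\E_3(\b v)+\E_4(\b v,\Phi_{\b v}),\qquad\E:=\E_1+\Rc,\qquad\b F(\b v):=\b f(\b v,\Phi_{\b v}).
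\]

\begin{lem}\label{lem:lower}
The maps $\b v\mapsto\Phi_{\b v}\in V_0$, $\b v\mapsto\Rc(\b v)\in\R$ and $\b v\mapsto\b F(\b v)\in L^1$ are bounded on $K$ and continuous for the distance of $H$. For all $\b c,\b v\in K$,
\begin{gather}
\|\Phi_{\b v}\|_{W^{1,p}}+\|\b F(\b v)\|_{q/2}\le C,\label{eq:Fbound}\\
\limsup_{h\to0^+}\frac{\Rc(\b c+h(\b v-\b c))-\Rc(\b c)}h\le\int_\Omega\b F(\b c)\cdot(\b v-\b c)\dx.\label{eq:Rder}
\end{gather}
\end{lem}
\begin{proof}
The bounds follow from \ref{E1}, from the boundedness of $\N$ in $L^2$, and from $q/2\le\min\{p/2,2\}$. Subtracting the equations for $\Phi_{\b u}$ and $\Phi_{\b v}$ and testing with their difference gives
\[
\epsilon_*\|\nabla(\Phi_{\b u}-\Phi_{\b v})\|_2\le\|(\epsilon(\b u)-\epsilon(\b v))(\b E_0-\nabla\Phi_{\b v})\|_2 .
\]
By \eqref{eq:dom}, the right-hand side tends to zero as $\b u\to\b v$ in $H$. Hence $|\b E_0-\nabla\Phi_{\b u}|^2$ converges in $L^1$, and \eqref{eq:dom} gives the continuity of $\Rc$ and $\b F$. Finally, let $\b c_h:=\b c+h(\b v-\b c)$. By minimality,
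\[
\Rc(\b c_h)\le\E_2(\b c_h)+\E_3(\b c_h)+\E_4(\b c_h,\Phi_{\b c}),
\]
with equality at $h=0$. Differentiating the right-hand side at $h=0$ yields \eqref{eq:Rder}.
\end{proof}

\subsection{The time discretization}
Let $W$ be the space of $T\Sigma$-valued functions in $V$ with mean zero. For $\b u\in K$ and $\b\eta\in W$, the Lax--Milgram theorem gives a unique $\N_{\b u}\b\eta\in W$ such that
\begin{equation}\label{eq:Nu}
(M(\b u)\nabla\N_{\b u}\b\eta,\nabla\b\zeta)=(\b\eta,\b\zeta)\qquad\forall\,\b\zeta\in W.
\end{equation}
Neither side changes if $\b\zeta\in V$ is replaced by $\b P(\b\zeta-\overline{\b\zeta})$, so \eqref{eq:Nu} holds for all $\b\zeta\in V$. The operator $\N_{\b u}$ is symmetric, non-negative and bounded with respect to the product of $H$.

\begin{lem}\label{lem:step}
For $\tau>0$ and $\b u\in K_{\b m}$, there are $\b c\in K_{\b m}$ and a $T\Sigma$-valued $\b w\in V$ such that
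\begin{gather}
\tau^{-1}(\b c-\b u,\b\zeta)+(M(\b u)\nabla\b w,\nabla\b\zeta)=0\qquad\forall\,\b\zeta\in V,\label{eq:d1}\\
\b w-\b F(\b c)\in\partial\E_1(\b c),\label{eq:d2}\\
\E(\b c)+\tfrac12\lambda_0\tau\|\nabla\b w\|_2^2\le\E(\b u),\qquad\|\b w\|_V\le C(1+\|\nabla\b w\|_2),\label{eq:d3}
\end{gather}
where $C$ is independent of $\tau$ and $\b u$.
\end{lem}
\begin{proof}
The functional
\[
\b v\mapsto\E(\b v)+\frac1{2\tau}(\N_{\b u}(\b v-\b u),\b v-\b u)
\]
is the sum of $\D$ and of terms that are bounded below and $H$-continuous on $K_{\b m}$. By the direct method it has a minimizer $\b c\in K_{\b m}$. The function $\b w_0:=-\tau^{-1}\N_{\b u}(\b c-\b u)$ satisfies \eqref{eq:d1}, and comparison with $\b v=\b u$ gives the first inequality in \eqref{eq:d3} for $\b w_0$. Now compare with $\b c+h(\b v-\b c)$, where $\b v\in K_{\b m}$, and let $h\to0^+$. By \eqref{eq:Rder} and the convexity of $\E_1$, we find that $\b c$ minimizes
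\[
J(\b v):=\E_1(\b v)+\int_\Omega(\b F(\b c)-\b w_0)\cdot\b v\dx
\]
over $K_{\b m}$.

It remains to remove the mass constraint. The function $\b k\mapsto\inf_{K_{\b k}}J$ is finite and convex on $\b G$, so it has a subgradient $|\Omega|\b\nu\in T\Sigma$ at the relative interior point $\b m$. Consequently,
\[
J(\b v)\ge J(\b c)+\int_\Omega\b\nu\cdot(\b v-\b c)\dx\qquad\forall\,\b v\in K,
\]
which is \eqref{eq:d2} for $\b w:=\b w_0+\b\nu$. If $\b\nu\ne\b0$, take the constant $\b v=\b m+\rho\b\nu/|\b\nu|\in\b G$, with $\rho:=\min_im_i$. Since $\E_1(\b c)\ge0$, we obtain
\[
\rho|\Omega||\b\nu|\le J(\b v)-J(\b c)\le C(1+\|\b w_0\|_1).
\]
The Poincar\'e inequality completes the proof of \eqref{eq:d3}.
\end{proof}

\subsection{Uniform estimates}
Fix $\tau\in(0,1]$ and set $\b c^0:=\b c_0$. For $n\ge1$, let $(\b c^n,\b w^n)$ be given by Lemma \ref{lem:step} with $\b u=\b c^{n-1}$. On $((n-1)\tau,n\tau]$ put $\b c_\tau:=\b c^n$, $\b u_\tau:=\b c^{n-1}$ and $\b w_\tau:=\b w^n$. Let $\widehat{\b c}_\tau$ be the piecewise affine interpolant with $\widehat{\b c}_\tau(n\tau)=\b c^n$. Summing the first inequality in \eqref{eq:d3}, and using \eqref{eq:d1} and the boundedness of $\Rc$, we get
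\begin{equation}\label{eq:energy}
\sup_n\|\b c^n\|_V^2+\int_0^\infty\big(\|\nabla\b w_\tau\|_2^2+\|\partial_t\widehat{\b c}_\tau\|_{V^*}^2\big)\dt\le C.
\end{equation}
The second inequality in \eqref{eq:d3} then bounds $\b w_\tau$ in $L^2(0,T;V)$ for each $T$. From $\|\b v\|_2^2\le\|\b v\|_V\|\b v\|_{V^*}$ and \eqref{eq:energy} it follows that
\begin{equation}\label{eq:holder}
\|\widehat{\b c}_\tau(t)-\widehat{\b c}_\tau(t')\|_2\le C|t-t'|^{1/4}\qquad\forall\,t,t'\ge0.
\end{equation}
In particular, $\b c_\tau$ and $\b u_\tau$ differ from $\widehat{\b c}_\tau$ by at most $C\tau^{1/4}$ in $H$.

\subsection{Passage to the limit}
By the Arzel\`a--Ascoli theorem and weak compactness, there is a sequence $\tau\to0$ along which, for every $T$,
\[
\widehat{\b c}_\tau,\ \b c_\tau,\ \b u_\tau\to\b c\ \text{ in }H,\text{ uniformly on }(0,T],\qquad\b w_\tau\rightharpoonup\b w\ \text{ in }L^2(0,T;V),
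\]
and $\partial_t\widehat{\b c}_\tau\rightharpoonup\partial_t\b c$ in $L^2(0,T;V^*)$. The limit $\b c$ satisfies $\b c(0)=\b c_0$ and $\b c(t)\in K_{\b m}$ for all $t$, and $\b w$ is $T\Sigma$-valued. Assertion (i) of the theorem follows from \eqref{eq:energy} and \eqref{eq:holder}. We set $\Phi(t):=\Phi_{\b c(t)}$, so that \eqref{eq:w3} and (iii) hold by Lemma \ref{lem:lower}. For $\b\zeta\in L^2(0,T;V)$, \eqref{eq:dom} gives $M(\b u_\tau)\nabla\b\zeta\to M(\b c)\nabla\b\zeta$ in $L^2(\Omega\times(0,T))$. Hence \eqref{eq:d1} yields \eqref{eq:w1}.

Next, fix $\b v\in K$ and $0\le t_1<t_2$. By \eqref{eq:d2},
\begin{equation}\label{eq:int}
\int_{t_1}^{t_2}\Big[\E_1(\b c_\tau)+(\b w_\tau,\b v-\b c_\tau)-\int_\Omega\b F(\b c_\tau)\cdot(\b v-\b c_\tau)\dx\Big]\dt\le(t_2-t_1)\E_1(\b v).
\end{equation}
For each $t>0$ we have $\b c_\tau(t)\rightharpoonup\b c(t)$ in $V$, and hence $\E_1(\b c(t))\le\liminf\E_1(\b c_\tau(t))$. Fatou's lemma therefore applies to the first term. The second term pairs a weakly convergent sequence with a strongly convergent one. The third is uniformly bounded and converges for each $t$, by Lemma \ref{lem:lower} and \eqref{eq:dom}. Thus \eqref{eq:int} holds with $(\b c,\b w)$ in place of $(\b c_\tau,\b w_\tau)$.

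Since $t_1$ and $t_2$ are arbitrary, the limit integrand is at most $\E_1(\b v)$ for almost every $t$. The exceptional set can be chosen independently of $\b v$, because $K$ is separable and both sides of \eqref{eq:sub} are continuous in $\b v\in K$ for the distance of $V$. We have proved that
\begin{equation}\label{eq:limit}
\b w(t)-\b F(\b c(t))\in\partial\E_1(\b c(t))\qquad\text{for almost every }t>0.
\end{equation}

\subsection{From the inequality to the equation}
The derivative of $\Psi$ now enters for the first time.

\begin{prop}\label{prop:sub}
Let $\b c\in K$ and $\b g\in\partial\E_1(\b c)\cap L^s(\Omega;\R^3)$, with $1\le s<\infty$. Then $c_i>0$ a.e.\ for each $i$, $\|\b\psi(\b c)\|_s\le C(1+\|\b g\|_s)$, and
\begin{equation}\label{eq:EL}
(\Gamma\nabla\b c,\nabla\b z)+\int_\Omega(\b\psi(\b c)-\b g)\cdot\b z\dx=0
\end{equation}
for every $T\Sigma$-valued $\b z\in V\cap L^\infty$. If $s>1$, then also $\|\b c\|_{W^{2,s}}\le C(1+\|\b g\|_s)$. The constant $C$ does not depend on $\b c$ or $\b g$.
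\end{prop}
\begin{proof}
\emph{Step 1: positivity and the $L^1$ bound.} Let $\b v\in K$. Insert $\b c+h(\b v-\b c)$ in \eqref{eq:sub} and divide by $h\in(0,1]$. By convexity, the difference quotients of $\Psi$ are bounded above by $\Psi(v_i)-\Psi(c_i)$. As $h\to0^+$ they decrease to $\Psi'(c_i)(v_i-c_i)$, where $\Psi'(0):=-\infty$ and $\infty\cdot0:=0$. Monotone convergence gives
\begin{equation}\label{eq:VI}
(\Gamma\nabla\b c,\nabla(\b v-\b c))+\int_\Omega(\b\psi(\b c)-\b g)\cdot(\b v-\b c)\dx\ge0.
\end{equation}
The choice $\b v=\frac13\b\xi$ yields
\[
\int_\Omega\sum_{i=1}^3\theta_i\Psi'(c_i)\big(c_i-\tfrac13\big)\dx\le\|\b g\|_1.
\]
Since $\Psi'$ is negative near zero and bounded away from zero, $\Psi'(\sigma)(\sigma-\frac13)\ge\frac16|\Psi'(\sigma)|-C$ on $[0,1]$. Hence $\|\b\psi(\b c)\|_1\le C(1+\|\b g\|_1)$, and in particular $c_i>0$ a.e.

\smallskip
\emph{Step 2: the equation.} By \eqref{eq:VI} and the convexity of $\D$,
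\begin{equation}\label{eq:VI2}
\D(\b v)-\D(\b c)+\int_\Omega(\b\psi(\b c)-\b g)\cdot(\b v-\b c)\dx\ge0\qquad\forall\,\b v\in K.
\end{equation}
Let $\Pi:\R^3\to\b G$ be the nearest-point projection for the Hilbert norm $(\Gamma\b y\cdot\b y)^{1/2}$. Given $\b z$ as in the statement, put $\b v_h:=\Pi(\b c+h\b z)$. Since $\Pi$ is $1$-Lipschitz for this norm and $\Pi(\b c)=\b c$, we have
\[
\b v_h\in K,\qquad\D(\b v_h)\le\D(\b c+h\b z),\qquad|\b v_h-\b c|\le Ch\|\b z\|_\infty .
\]
By Step 1, for almost every $x$ the point $\b c(x)$ lies in the relative interior of $\b G$. For such $x$ we have $\b v_h(x)=\b c(x)+h\b z(x)$ once $h$ is small enough. Take $\b v=\b v_h$ in \eqref{eq:VI2}, divide by $h$ and let $h\to0^+$. As $\b\psi(\b c)-\b g\in L^1$, dominated convergence shows that the left-hand side of \eqref{eq:EL} is non-negative. Replacing $\b z$ by $-\b z$ proves \eqref{eq:EL}, and with it the case $s=1$.

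\smallskip
\emph{Step 3: the $L^s$ bound.} Let $s>1$. Define a symmetric matrix $Q$ and a number $\kappa$ by
\[
(Q\b y)_i:=\sum_{j=1}^3\frac{y_i-y_j}{\gamma_i\gamma_j},\qquad\kappa:=\sum_{j=1}^3\frac1{\gamma_j}.
\]
Then $Q\b\xi=\b0$, the range of $Q$ lies in $T\Sigma$, and $Q\Gamma\b y=\kappa\b y$ for $\b y\in T\Sigma$. Put $b_i:=a-\theta_i\Psi'(c_i)$, where $a:=1+\max_i\theta_i\Psi'(1)$, so that $b_i\ge1$. At almost every point some $c_i$ is at least $\frac13$, and therefore
\[
b_*:=\min_ib_i\le L:=\max_i\big(a-\theta_i\Psi'(\tfrac13)\big).
\]
Taking $\b z=Q\b y$ in \eqref{eq:EL}, we obtain
\begin{equation}\label{eq:Q}
\kappa(\nabla\b c,\nabla\b y)=\int_\Omega Q(\b b+\b g)\cdot\b y\dx\qquad\forall\,\b y\in V\cap L^\infty .
\end{equation}
For $\ell\ge L$, choose $y_i:=\min\{b_i,\ell\}^{s-1}$. By \ref{A1}, this is a non-increasing Lipschitz function of $c_i$. Hence $\b y$ is admissible and $(\nabla\b c,\nabla\b y)\le0$. Every term of the sum
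\[
Q\b b\cdot\b y=\sum_{i<j}\frac{(b_i-b_j)(y_i-y_j)}{\gamma_i\gamma_j}
\]
is non-negative. We keep only the term formed by the largest and the smallest $b_i$. With $\beta:=\min\{\max_ib_i,\ell\}\ge b_*$, this gives
\[
(\max_i\gamma_i)^2\,Q\b b\cdot\b y\ge(\beta-b_*)(\beta^{s-1}-b_*^{s-1})\ge\beta^s-L\beta^{s-1}-L^{s-1}\beta .
\]
Since $|\b y|\le\sqrt3\,\beta^{s-1}$, it follows from \eqref{eq:Q} that
\[
\int_\Omega\beta^s\dx\le C\int_\Omega\big[(1+|\b g|)\beta^{s-1}+\beta\big]\dx .
\]
Young's inequality yields $\|\beta\|_s\le C(1+\|\b g\|_s)$, with $C$ independent of $\ell$. Letting $\ell\to\infty$ gives the same bound for $\b b$, and so for $\b\psi(\b c)$.

\smallskip
\emph{Step 4: the $W^{2,s}$ bound.} By \eqref{eq:Q}, $\b c$ is a weak solution of the Neumann problem
\[
-\Delta\b c+\b c=\b\phi:=\b c+\kappa^{-1}Q(\b b+\b g)\in L^s.
\]
Let $\b u\in W^{2,s}$ be the solution given by \ref{E2}. To see that $\b u=\b c$, let $\b\eta\in C_c^\infty(\Omega;\R^3)$ and let $\b y$ solve the same problem with datum $\b\eta$. By \ref{E2}, $\b y\in W^{2,\rho}$ for all finite $\rho$, so $\b y$ is admissible in \eqref{eq:Q}. Green's formula gives $\int_\Omega\b c\cdot\b\eta\dx=\int_\Omega\b\phi\cdot\b y\dx=\int_\Omega\b u\cdot\b\eta\dx$. Thus $\b c=\b u$, and the bound follows from \ref{E2} and Step 3.
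\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
By \eqref{eq:limit}, Proposition \ref{prop:sub} applies for almost every $t$, with $\b g=\b w(t)-\b F(\b c(t))$ and $s=q/2\in[1,2]$. It shows that $c_i>0$ a.e. For $\b z\in V\cap L^\infty$, using $\b P\b z$ in \eqref{eq:EL} and recalling that $\b P\b w=\b w$, we obtain \eqref{eq:w2}. Finally, \eqref{eq:Fbound} gives
\[
\|\b g\|_{q/2}\le C(1+\|\b w(t)\|_2),
\]
and the right-hand side belongs to $L^2(0,T)$. The estimates of Proposition \ref{prop:sub} therefore yield (ii) and, if $r>2$, also (iv).
\end{proof}

\end{document}
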